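\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Square-root windows and termination of the delocalization cascade in the non-Hermitian IAAF model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite-chain calculations indicate that the interpolating Aubry--Andr\'e--Fibonacci (IAAF) model with an imaginary phase shift delocalizes periodically as its steepness $\beta$ grows. Here we prove that a cascade exists in the infinite chain, and we locate its transitions up to constant factors. At weak coupling $\lambda$, each value $\beta_n$ at which the potential has a pole is surrounded by a window in which a positive fraction of the states has a positive Lyapunov exponent. Between the windows the exponent vanishes on the entire spectrum. The window width is of order $\sqrt{\lambda\beta_n}$, with matching upper and lower bounds that are uniform in $n$. This gives at least of order $1/\lambda$ transitions. We also prove that complete delocalization stops recurring beyond a finite $\beta$, however weak the coupling. The poles therefore repeat indefinitely, while the cascade has finite length.
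\end{abstract}

\maketitle

\section{Introduction}

A quasiperiodic chain can lose and regain its extended states as one parameter is varied. Goblot \emph{et al.}\ found a cascade of such transitions in the IAAF model, whose potential changes from a cosine to a step as a parameter $\beta$ increases \cite{Goblot}. Related behavior occurs in dimerized chains \cite{Roy} and in the IAAF model with non-reciprocal hopping \cite{Zhai}.

An imaginary shift of the phase also drives localization \cite{Longhi,Liu}. Xue and Wang recently introduced such a shift into the IAAF model \cite{Xue}. They observed that the potential has poles at equally spaced values of $\beta$, and they derived the spacing $\Delta\beta$. In chains of 600 sites they found that the mean inverse participation ratio oscillates with this period, which they interpreted as a periodic cascade of delocalization transitions.

The spacing of the poles does not by itself imply any transition in the infinite chain. Avila's global theory \cite{Avila} gives a vanishing Lyapunov exponent at sufficiently weak coupling for each fixed $\beta$ away from the poles, but it does not say how the threshold depends on $\beta$. The non-Hermitian Maryland model is a solvable example with poles \cite{Maryland}, but its solution is special to the tangent potential. Yildiz and Tanatar used Avila's theory to prove a single reentrance in part of one band of a Hermitian dimer chain \cite{Yildiz}. For the IAAF cascade, it remains to decide whether the transitions are sharp, where they lie, and whether they continue indefinitely.

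Here we answer these questions. The transitions exist and lie at a distance of order $\sqrt{\lambda\beta}$ on either side of each pole value. Their number grows at least as $1/\lambda$ at weak coupling. At every fixed coupling, however, complete delocalization eventually stops recurring.

The first two conclusions follow from a decimation scheme controlled by the total variation of the potential. The last follows from a winding number attached to the rare sites at which the potential differs from a step function. All results are analytical.

\section{Non-Hermitian IAAF model and its phases}

We study the infinite chain
\begin{equation}
(H_z\psi)_k=\psi_{k+1}+\psi_{k-1}+V(z+2\pi\alpha k)\psi_k,\qquad
V(z)=-\lambda\frac{\tanh\beta\varphi(z)}{\tanh\beta},
\end{equation}
where $\varphi(z)=\cos z-\cos\pi\alpha$ and $z=\theta+iy$. The model of Ref.~\cite{Xue} has $y=\gamma>0$, and other values of $y$ serve as a tool. We allow any irrational $\alpha$ with bounded continued-fraction coefficients, including $(\sqrt5-1)/2$. We take $\lambda>0$, since $\psi_k\to(-1)^k\psi_k$ reverses the signs of $\lambda$ and of the energy.

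The real part of $\varphi$ vanishes at $\theta=\pm\theta_y$, where $\cos\theta_y=\cos\pi\alpha/\cosh y$ and $0<\theta_y<\pi$. There $\varphi=\mp iY(y)$, with $Y(y)=\sinh y\sin\theta_y$ and $Y'>0$. The line $\mathrm{Im}\,z=y$ therefore carries two simple poles per period when $\beta Y(y)/\pi$ is a half-integer. On the physical line this happens at \cite{Xue}
\begin{equation}
\beta_n=(n+\tfrac12)\Delta\beta,\qquad \Delta\beta=\pi/Y(\gamma),\qquad n=0,1,2,\ldots
\end{equation}
We measure the detuning from the poles by
\begin{equation}
d_y=\mathrm{dist}\big(\beta Y(y)/\pi,\ \mathbb Z+\tfrac12\big),\qquad
d=d_\gamma=\min_n|\beta-\beta_n|/\Delta\beta .
\end{equation}

Let $\langle\cdot\rangle$ denote the average over $\theta$. The Lyapunov exponent, or inverse localization length, is
\begin{equation}
L(E,y)=\lim_{n\to\infty}\frac1n\big\langle\ln\|T(z+2\pi\alpha(n-1))\cdots T(z)\|\big\rangle,\qquad
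T=\begin{pmatrix}E-V&-1\\1&0\end{pmatrix}.
\end{equation}
Put $\Omega=\{E\in\mathbb C:L(E,\gamma)>0\}$ and $N=(2\pi)^{-1}\nabla_E^2L(E,\gamma)$. In $\Omega$, the logarithm of the characteristic determinant of an open chain, per site, converges to $L$ for almost every $\theta$ \cite{Wang}. Hence $N$ is the limiting density of states there. Our order parameter is the localized fraction
\begin{equation}
F=N(\Omega).
\end{equation}
We call the chain \emph{completely delocalized} if $L(E,\gamma)=0$ on its whole spectrum. Then $F=0$, and no phase $\theta$ admits an exponentially decaying eigenstate.

Our result is the following. \emph{There are constants $c_1,C_1>0$, depending only on $\alpha$ and $\gamma$, such that for all $\lambda>0$ and all $\beta\ge\Delta\beta/4$ with $d>0$,}
\begin{align}
d\ge C_1\sqrt{\lambda\beta}\quad&\Longrightarrow\quad\text{complete delocalization},\label{A}\\
d\le c_1\min(1,\sqrt{\lambda\beta})\quad&\Longrightarrow\quad F>0.\label{B}
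\end{align}
\emph{Moreover, for every $\lambda>0$ there is a finite $\beta_*=\beta_*(\lambda,\gamma,\alpha)$ such that, for $d>0$,}
\begin{equation}
\beta>\beta_*\quad\Longrightarrow\quad F>0.\label{C}
\end{equation}

Below, $c$, $C$ and the constants in $O(\cdot)$ depend only on $\alpha$ and $\gamma$ unless stated otherwise, and $y\in[\gamma/2,2\gamma]$. We write $\Var v=\int_0^{2\pi}|v'|\,d\theta$.

We will use three bounds on the potential. For $|\theta|\le\pi$ put $x=|\theta|-\theta_y$. Then $|\mathrm{Re}\,\varphi|\ge c|x|$ and $|\mathrm{Im}\,\varphi|=Y(y)+O(|x|)$. The identity $|\cosh(a+ib)|^2=\sinh^2a+\cos^2b$ gives $|\cosh\beta\varphi|^2\ge c(d_y^2+\beta^2x^2)$. Consequently
\begin{equation}
|V|\le\frac{C\lambda}{d_y},\qquad
|V'|\le\frac{C\lambda\beta}{d_y^2+\beta^2x^2},\qquad
\Var V(\cdot+iy)\le\frac{C\lambda}{d_y}.\label{pot}
\end{equation}

\section{Criterion for localization}\label{sec:crit}

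We rely on the following known facts for complex potentials.

First, on a strip without poles, $L$ is nonnegative, continuous \cite{BJ} and subharmonic in $E$. At large $E$ it equals $\ln|E|+o(1)$. Products of $n$ transfer matrices are bounded by $e^{(L+o(1))n}$ uniformly in $\theta$ \cite{Furman}.

Second, on such a strip $L$ is convex and piecewise affine in $y$, with integer slopes. If $L>0$ at some $y$, then $L$ is affine near $y$ exactly when the transfer matrices are uniformly hyperbolic there \cite{Avila}.

Third, for any continuous potential $v(\theta)$, the spectrum $\Sigma$ is independent of $\theta$. An energy lies outside $\Sigma$ exactly when the transfer matrices are uniformly hyperbolic, or equivalently when no phase admits a nonzero bounded solution \cite{Johnson,Wang}. Outside $\Sigma$, $L$ is harmonic in $E$ and obeys the standard perturbation formula (cf.\ Ref.~\cite{JM})
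\begin{equation}
\partial_\epsilon L[v+\epsilon u]\big|_{\epsilon=0}=-\mathrm{Re}\langle uG\rangle,\qquad
G(\theta)=[(E-H_\theta)^{-1}]_{00}.\label{der}
\end{equation}
Indeed, this derivative is $\mathrm{Re}\langle\mathrm{tr}(\Pi T^{-1}\partial_\epsilon T)\rangle$, where $\Pi$ projects on the expanding direction along the contracting one, and the trace equals $-uG$.

These facts give a criterion that involves only one energy. \emph{If, for some $E_0$, both one-sided slopes of $L(E_0,y)$ at $y=\gamma$ are positive, or both are negative, then $F>0$.}

To prove it, note that $E_0\in\Omega$ because $L\ge0$. By the maximum principle, $\Omega$ has no bounded component. It contains all large $E$, so it is connected. Suppose that $F=0$, so that $L(\cdot,\gamma)$ is harmonic on $\Omega$. As $y\downarrow\gamma$, the subharmonic functions $[L(E,y)-L(E,\gamma)]/(y-\gamma)$ decrease to the right slope, which is therefore subharmonic on $\Omega$. Being upper semicontinuous and integer valued, it has a local maximum at every point, so it is constant. By Eq.~\eqref{der} it vanishes at large $E$. This contradicts the assumption at $E_0$.

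\section{Decimation of a weakly modulated chain}\label{sec:dec}

In this section $v$ is any complex $C^1$ potential with $\Var v\le w$, where $w>0$. The letter $q$ denotes the denominator of a continued-fraction approximant $p/q$ of $\alpha$, starting from $q=1$. Thus $|\alpha-p/q|\le q^{-2}$, and successive denominators have bounded ratio. Comparison with periodic chains through the Cayley--Hamilton theorem goes back to Gordon \cite{Gordon}, and Ref.~\cite{JK} applies it to potentials of bounded variation. We iterate such a comparison up to the length $1/w$.

Two sampling bounds are needed. If $q$ equally spaced points each move by at most $2\pi R/q$, the sampled values of $v$ change by at most $(2R+1)w$ in $\ell^1$. This holds because the arcs traversed cover the circle at most $2R+1$ times. Also, the sum of $|u|$ over $q$ equally spaced points is at most $q\langle|u|\rangle+\Var u$.

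For any chain, let $s(j,k)$ solve the eigenvalue equation in $j$, with $s(k,k)=0$ and $s(k+1,k)=1$. Then $s(j,k)=-s(k,j)$. Adding a potential $U_i$ gives $\tilde s(j,k)=s(j,k)-\sum_{k<i<j}s(j,i)U_i\tilde s(i,k)$. On an interval where $|s|\le M$, it follows that
\begin{equation}
|\tilde s-s|\le2M^2\|U\|_1\qquad\text{if }M\|U\|_1\le\tfrac12.\label{duh}
\end{equation}

Now consider the periodic chains $v_k=v(\theta+2\pi kp/q)$. Let $M_q$ be the maximum of $|s(j,k)|$ over $\theta$ and $|j-k|\le q$. Write the trace of the transfer matrix over one period as $\tau=2\cosh\mu$, with $\nu=\mathrm{Re}\,\mu\ge0$. Differentiating the matrix product gives
\begin{equation}
\partial\tau/\partial v_k=-s(k+q,k).\label{trace}
\end{equation}
Since $\tau$ has period $2\pi/q$ in $\theta$, its values at any two phases differ by at most $wM_q$. If $M_q\le2q$ and $wq$ is small, Eqs.~\eqref{duh} and \eqref{trace} also control the effect of adding a function $u$ to $v$. For $|j-k|\le q$,
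\begin{equation}
\Var u\le2w,\quad q\langle|u|\rangle\le w\quad\Longrightarrow\quad
\tilde s-s=O(wq^2),\quad\tilde\tau-\tau=O(wq).\label{stab}
\end{equation}

\emph{The decimated equation.} Solutions of the periodic chain obey $\psi_{j+q}+\psi_{j-q}=\tau\psi_j$. With a source, $(E-H)\psi=f$, variation of constants gives
\begin{equation}
\tau\psi_j-\psi_{j+q}-\psi_{j-q}=\sum_{i=j}^{j+q-1}s(j+q,i)f_i+\sum_{i=j-q+1}^{j-1}s(i,j-q)f_i.\label{source}
\end{equation}
On $|i-j|<q$, the quasiperiodic potential differs by at most $6w$ in $\ell^1$ from the periodic one with the same phase at $j$. Treat this difference as a source, and let $\tau$ be the trace at any one fixed phase. Every solution of the quasiperiodic chain then satisfies
\begin{equation}
|\tau\psi_j-\psi_{j+q}-\psi_{j-q}|\le\delta\max_{|i-j|<q}|\psi_i|,\qquad\delta=7wM_q.\label{dec}
\end{equation}
This has two consequences:
\begin{equation}
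E\in\Sigma\ \Longrightarrow\ \nu\le\sqrt\delta,\qquad\qquad
\delta\le\tfrac14\ \Longrightarrow\ qL\le\nu+2\sqrt\delta.\label{nu}
\end{equation}
For the first, let $S$ be the shift by $q$ sites. The factorization $\tau-S-S^{-1}=e^\mu(1-e^{-\mu}S)(1-e^{-\mu}S^{-1})$ gives $\|(\tau-S-S^{-1})\psi\|_\infty\ge\nu^2\|\psi\|_\infty$. We apply this to a bounded solution.

For the second, iterate Eq.~\eqref{dec} forward, using $|\sinh m\mu/\sinh\mu|\le me^{(m-1)\nu}$. On any interval $[0,n]$, take the supremum norm with weight $e^{-(\nu+2\sqrt\delta)j/q}$. The homogeneous part is bounded in this norm uniformly in $n$. The accumulated error is at most the norm of $\psi$ times
\[
\delta\sum_{m\ge1}me^{-2(m-1)\sqrt\delta}=\frac{\delta}{(1-e^{-2\sqrt\delta})^{2}}<1.
\]
Hence every solution is $O(e^{(\nu+2\sqrt\delta)j/q})$ as $j\to\infty$.

\emph{Propagation up to the length $1/w$.} We claim that there are constants $K$ and $\rho_*\le1/K$, depending only on $\alpha$, with the following property. If $\rho=(wq)^{1/3}\le\rho_*$, then
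\begin{equation}
M_q\le(1+K\rho)q\qquad\text{for every }E\in\Sigma.\label{Mq}
\end{equation}
In addition, there is a complex band-edge energy $E_q$ at which the period-$q$ chains satisfy
\begin{equation}
\tau|_{\theta=0}=2,\qquad|s(j,k)-(j-k)|\le K\rho q\quad\text{for all $\theta$ and }|j-k|\le q.\label{edge}
\end{equation}

The proof uses two exact identities for a periodic chain. With $\chi=s(j+q,k)-\tau s(j,k)/2$,
\begin{equation}
\begin{split}
s(j+mq,k)&=\frac{\sinh m\mu}{\sinh\mu}\,\chi+\cosh(m\mu)\,s(j,k),\\
\chi^2&=s(j+q,j)\,s(k+q,k)+\sinh^2\!\mu\ s(j,k)^2.
\end{split}\label{floq}
\end{equation}
For $\tau\ne\pm2$ they follow by writing $s(j,k)=\psi_j^+\psi_k^--\psi_j^-\psi_k^+$ in terms of Bloch solutions with multipliers $e^{\pm\mu}$. They extend to $\tau=\pm2$ by continuity. In particular,
\begin{equation}
|s(j+mq,k)|\le(m+2)e^{m\nu}M_q\qquad\text{for }|j-k|\le q.\label{lin}
\end{equation}

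We argue by induction. Both claims hold for $q=1$, with $E_1=2+v(0)$. Given a denominator $q'>1$, put $\rho=(wq')^{1/3}$. Let $q$ be the largest denominator not exceeding $\max(1,\rho q')$, and set $\Lambda=q'/q$. Then
\[
\Lambda\le C/\rho,\qquad\Lambda^2wq=O(\rho^2).
\]
If $q>1$, we also have $\Lambda^{-1}\le\rho$ and $(wq)^{1/3}\le\rho^{4/3}$. Put $\rho_1=\rho+K\rho^{4/3}$. The implied constants below do not depend on $K$, because $K\rho\le1$.

Over $2q'$ sites, the chains of periods $q$ and $q'$ with the same initial phase differ by $O(\Lambda^2w)$ in $\ell^1$. By Eq.~\eqref{duh}, a propagator of size $O(q')$ changes by $O(q'^2\Lambda^2w)=O(\rho q')$ between them. It is therefore enough to estimate the period-$q$ chain. We write the distance between two sites as $mq+j-k$, with $-q<j-k\le0$.

Let $E\in\Sigma$. For distances up to $q'$ we have $m\le\Lambda+1$, and Eq.~\eqref{nu} gives $m\nu=O(\rho)$. If $q>1$, Eq.~\eqref{lin} yields $M_{q'}\le q'[1+O(\rho_1)]$. If $q=1$, the same bound follows directly from $s(k+m,k)=\sinh m\mu/\sinh\mu$.

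Now let $E=E_q$. At every phase $|\tau-2|\le2wq$, so $m\mu=O(\rho)$ and $\chi=q[1+O(\rho_1)]$. Equation~\eqref{floq} shows that $s(j,k)=j-k+O(\rho_1q')$ for all $|j-k|\le2q'$. This carries over to the period-$q'$ chain, whose trace is then
\[
\tau'=s(2q',0)/s(q',0)=2+O(\rho_1).
\]
Shift the energy by $\zeta/q'^2$. By Eqs.~\eqref{duh} and \eqref{trace}, $s$ changes by $O(|\zeta|q')$ and $\partial_\zeta\tau'=1+O(\rho_1+|\zeta|)$. Hence $\zeta\mapsto\zeta-(\tau'|_{\theta=0}-2)$ is a contraction of a disc of radius $O(\rho_1)$. Its fixed point defines $E_{q'}$.

In both cases the relative error is at most $C(\rho+K\rho^{4/3})$. Taking $K=2C$ and then $\rho_*$ small completes the induction.

\emph{A large and nearly uniform Green function.} We finally show that for every $0<\varepsilon<1$ there is $\kappa=\kappa(\varepsilon,\alpha)>0$ with the following property. For any $w>0$ and any $v$ with $\Var v\le w$, there are an energy $E$ and a real number $g$ of either prescribed sign such that
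\begin{equation}
\kappa\le|g|w\le\varepsilon,\qquad E\notin\Sigma,\qquad\max_\theta|G(\theta)-g|\le\varepsilon|g|.\label{green}
\end{equation}
These hold simultaneously for all potentials $v+u$ with $\Var u\le w$ and $\langle|u|\rangle\le w\min(1,w)$.

The transformation $\psi_k\to(-1)^k\psi_k$ reduces the claim to $g>0$. Fix $\rho_0\le\rho_*$ small in terms of $\varepsilon$. If $w>\rho_0^3$, take $E=\langle v\rangle+1/g$, with $gw$ a sufficiently small constant. Since $\|H-\langle v\rangle\|\le2+3w$, the Neumann series gives Eq.~\eqref{green}.

If $w\le\rho_0^3$, choose $q$ with $c\rho_0\le\rho=(wq)^{1/3}\le\rho_0$, and take $E=E_q+\rho/q^2$. Equations~\eqref{duh}--\eqref{stab} and \eqref{edge} give, for $v+u$,
\[
s(q,0)=q[1+O(\rho)],\qquad\tau=2+\rho+O(\rho^2),\qquad\mu=\sqrt\rho\,[1+O(\rho)],\qquad\delta=O(\rho^3).
\]
Thus $E\notin\Sigma$ by Eq.~\eqref{nu}. For the resolvent column $\psi_j=[(E-H)^{-1}]_{j0}$, Eq.~\eqref{source} reads
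\[
(\tau-S-S^{-1})\psi=b+O(\delta\|\psi\|_\infty).
\]
Here $b_j=0$ for $|j|\ge q$, $|b_j|\le M_q$ and $b_0=s(q,0)$. The inverse of the operator on the left is $\sum_me^{-\mu|m|}S^m/(2\sinh\mu)$, which has norm $O(1/\rho)$. Applying it gives first $\|\psi\|_\infty=O(q/\sqrt\rho)$, and then $G=\psi_0=g[1+O(\rho)]$ with $g=q/(2\sqrt\rho)$. Since $gw=\rho^{5/2}/2$, Eq.~\eqref{green} follows.

\section{Periodic cascade and width of the localized windows}

We first prove Eq.~\eqref{A}. Put $\eta=cd/\beta\le1$, with $c$ so small that $d_y\ge d/2$ for $|y-\gamma|\le\eta$. By Eq.~\eqref{pot}, the variation of $V$ on all these lines is at most $w=C\lambda/d$. Let $q$ be the largest denominator not exceeding $1/\eta$. Then $wq\le C\lambda\beta/d^2$, which is small when $C_1$ is large.

Let $E$ belong to the spectrum at $y=\gamma$. Equations~\eqref{Mq} and \eqref{nu} give $M_q\le2q$ and $\nu=O(\sqrt{wq})$. The difference $u=V(\cdot+iy)-V(\cdot+i\gamma)$ has $\Var u\le2w$ and $\langle|u|\rangle\le\eta w$, so Eq.~\eqref{stab} applies. Because $4\cosh\nu=|\tau-2|+|\tau+2|$, the bound $\nu=O(\sqrt{wq})$ persists on every line of the strip. Equation~\eqref{nu} now gives, for large $C_1$,
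\begin{equation}
0\le L(E,y)\le C\eta\sqrt{wq}<\eta\qquad\text{for }|y-\gamma|\le\eta.
\end{equation}
We conclude as in Avila's argument for small potentials \cite{Avila}. By convexity, both slopes at $\gamma$ lie strictly between $-1$ and $1$, so they vanish. If $L(E,\gamma)$ were positive, the transfer matrices would be uniformly hyperbolic and $E$ would lie outside the spectrum. This proves Eq.~\eqref{A}.

Equation~\eqref{B} comes from a jump of the mean potential across a line of poles. Let $y_0$ be the height at which $\beta Y(y_0)/\pi$ is the half-integer nearest to $\beta/\Delta\beta$. Put
\[
\eta=|\gamma-y_0|\le Cd/\beta,\qquad h=c_0\beta^{-1}\min(1,\sqrt{\lambda\beta}).
\]
Choose $c_0$ so small that $d_y\ge c\beta|y-y_0|$ for $|y-y_0|\le h$. By decreasing $c_1$ we can make $\eta/h$ as small as we wish. Of the two heights $y_0\pm h$, let $y_1$ be the one on the same side of $y_0$ as $\gamma$, and let $y_2$ be the other. Set $v=V(\cdot+iy_1)$ and $u=V(\cdot+iy_2)-v$.

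At the poles $z_\pm=\pm\theta_{y_0}+iy_0$ we have $\sin z_\pm=\pm A+iB$, where
\begin{equation}
A=\sin\theta_{y_0}\cosh y_0>0,\qquad B=\cos(\pi\alpha)\tanh y_0\ne0.\label{AB}
\end{equation}
The residues of $V$ are $\lambda/(\beta\tanh\beta\,\sin z_\pm)$, so the residue theorem gives
\begin{equation}
\langle u\rangle=-\mathrm{sgn}(y_2-y_1)\,\frac{2\lambda B}{\beta\tanh\beta\,(A^2+B^2)}.\label{jump}
\end{equation}
The jump is real, and its modulus is at least $c\lambda/\beta$.

We also have $\langle|u|\rangle\le C\lambda/\beta$. Within a distance $Ch$ of $\pm\theta_{y_0}$, this follows from $|u|\le C\lambda/(\beta h)$. At larger distances $x$, integrating the bound on $V'$ vertically gives $|u|\le C\lambda h/(\beta x^2)$, whose integral is again $O(\lambda/\beta)$.

Take $w=C\max(\lambda,\sqrt{\lambda/\beta})$, which is a fixed multiple of $\lambda/(\beta h)$. For large $C$, the hypotheses of Eq.~\eqref{green} hold along the whole segment from $v$ to $v+u$. Fix $\varepsilon$, depending only on $\alpha$ and $\gamma$, so that $\varepsilon\langle|u|\rangle\le|\langle u\rangle|/2$. Give $g$ the sign opposite to that of $\langle u\rangle$. Integrating Eq.~\eqref{der} along the segment yields
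\begin{equation}
L(E,y_2)-L(E,y_1)\ge\tfrac12|g\langle u\rangle|\ge ch.\label{gain}
\end{equation}
Equation~\eqref{der} also bounds the modulus of the slope at $y_2$ by $w|g|/\pi<1$. That slope is therefore zero.

To cross the poles we remove the denominator, as is done for the Maryland model \cite{JL,Maryland}. The matrix $\cosh(\beta\varphi)\,T$ is entire, so its Lyapunov exponent $L+\langle\ln|\cosh\beta\varphi|\rangle$ is convex in $y$. By Jensen's formula, the second term equals $|y-y_0|$ plus an affine function in our strip. Hence $L+|y-y_0|$ is convex across $y_0$. Its tangent at $y_2$, together with Eq.~\eqref{gain}, gives
\begin{equation}
L(E,\gamma)\ge L(E,y_2)-2\eta\ge L(E,y_1)+ch-2\eta>L(E,y_1)
\end{equation}
for small $c_1$. No pole lies between $y_1$ and $\gamma$. By convexity, both slopes at $\gamma$ are nonzero and have the same sign. The criterion of Sec.~\ref{sec:crit} proves Eq.~\eqref{B}.

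We can now read off the cascade. For all $n$ with $\lambda\beta_n\le c$,
\begin{equation}
\begin{aligned}
F>0&\quad\text{for}\quad0<|\beta-\beta_n|\le c\sqrt{\lambda\beta_n},\\
F=0&\quad\text{for}\quad C\sqrt{\lambda\beta_n}\le|\beta-\beta_n|\le\Delta\beta/2,\quad\beta\ge\Delta\beta/4.
\end{aligned}\label{window}
\end{equation}
Each such period contains a transition on either side of $\beta_n$, so at weak coupling there are at least $c/\lambda$ transitions. In terms of the coupling, for $0<d\le c_1$ every boundary between $F=0$ and $F>0$ obeys
\begin{equation}
c\,\frac{(\beta-\beta_n)^2}{\beta_n}\le\lambda_c\le C\,\frac{(\beta-\beta_n)^2}{\beta_n},
\end{equation}
with the same constants for all $n$.

\section{Termination of the cascade}

Fix $\lambda>0$; constants in this section may depend on it. Suppose that Eq.~\eqref{C} fails, so that $F=0$ along a sequence $\beta\to\infty$. By Eq.~\eqref{B}, eventually $d>c_1$. Passing to a subsequence, we have $\beta Y(\gamma)\to\phi$ modulo $\pi$, with $\phi\not\equiv\pi/2$. We will find an energy that satisfies the criterion of Sec.~\ref{sec:crit}.

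\emph{The limiting defects.} Away from $\pm\theta_\gamma$, the potential tends to the step function equal to $-\lambda$ for $|\theta|<\theta_\gamma$ and to $\lambda$ otherwise. Near the two jumps,
\begin{equation}
V(\pm\theta_\gamma+i\gamma+\zeta/\beta)\to-\lambda\tanh\xi_\pm,\qquad
\xi_\pm=\mp(A\zeta+i\phi)-iB\zeta.\label{wall}
\end{equation}
Here $A$ and $B$ are given by Eq.~\eqref{AB} with $y_0$ replaced by $\gamma$.

We define a Hermitian reference operator $H_{\rm s}$ with the step potential and two marked sites $a,b$. If $\theta_\gamma+2\pi\alpha m\equiv-\theta_\gamma$ modulo $2\pi$ for some integer $m$, it is the chain with phase $\theta_\gamma$, and $a=0$, $b=m$. Otherwise it is the direct sum of the chains with phases $\theta_\gamma$ and $-\theta_\gamma$, and $a,b$ are their origins. In both cases we assign the potential $-\lambda$ to $a$ and $\lambda$ to $b$. Let $H(\zeta)$ be obtained by replacing these values by $-\lambda\tanh\xi_+$ and $-\lambda\tanh\xi_-$.

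For nonreal $E$, put $\mathcal G=(E-H_{\rm s})^{-1}$ and consider the $2\times2$ determinant
\[
D(\zeta)=\det[1-\mathcal G(H(\zeta)-H_{\rm s})].
\]
It is affine in each of the two marked potentials. Its values at $(-\lambda,-\lambda)$ and $(\lambda,\lambda)$ are, respectively,
\[
P=1+2\lambda\mathcal G_{bb},\qquad Q=1-2\lambda\mathcal G_{aa}.
\]
At $(-\lambda,\lambda)$ it equals 1. It also equals 1 at $(\lambda,-\lambda)$. Indeed, a reflection exchanges $a$ and $b$ and preserves the rest of the operator, so eliminating the other sites leaves a determinant that is symmetric in the two potentials. Interpolating between these four values gives
\begin{equation}
D(\zeta)=\frac{2\cosh(2A\zeta+2i\phi)+Pe^{-2iB\zeta}+Qe^{2iB\zeta}}{2\cosh(2A\zeta+2i\phi)+2\cos2B\zeta}.\label{D}
\end{equation}

\emph{Choice of the energy.} A half-line chain whose potential takes finitely many real values has no absolutely continuous spectrum unless the potential is eventually periodic \cite{Remling}. Our step potential is not eventually periodic in either direction, since $\alpha$ is irrational. The spectral measures $\omega_a,\omega_b$ of $H_{\rm s}$ at the marked sites are therefore singular.

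These probability measures differ, because their first moments are $-\lambda$ and $\lambda$. Thus $f=d\omega_b/d(\omega_a+\omega_b)$ exceeds $1/2$ on a set of positive $(\omega_a+\omega_b)$-measure. For almost every $E_0$ in this set, singularity gives $|\mathcal G_{aa}+\mathcal G_{bb}|\to\infty$ as $E\to E_0+i0$. Poltoratski's theorem \cite{Poltoratski} states that the ratio of Cauchy transforms $\mathcal G_{bb}/(\mathcal G_{aa}+\mathcal G_{bb})$ tends to $f(E_0)$ almost everywhere with respect to the singular measure. Hence there are $r<1$ and nonreal energies with
\begin{equation}
|P|\to\infty,\qquad|Q|\le r|P|.\label{PQ}
\end{equation}

\emph{The winding number.} Fix $\sigma_0>0$ so small that $re^{4|B|\sigma_0}<1$, that the denominator of Eq.~\eqref{D} has no zeros for $|\mathrm{Im}\,\zeta|\le\sigma_0$, and that $d_y\ge c_1/2$ for $|y-\gamma|\le\sigma_0/\beta$. Consider a line $\zeta=x+i\sigma$, with $|\sigma|\le\sigma_0$, on which $D$ has no zero. Since $D\to1$ at both ends, it has a winding number $W_\sigma$.

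Put $X=\ln|P|/(2A)$. The constants in this paragraph may depend on $r$, $\phi$ and $\sigma_0$, but not on $E$ or $\sigma$. For $|x|\le X-C$, the term containing $P$ dominates the rest of the numerator, whose argument therefore changes by $-4BX+O(1)$. For $|x|\ge X+C$, the hyperbolic cosine dominates, and the change is $O(1)$. On the two remaining intervals, the real part of the numerator is a linear combination of $e^{\pm2Ax}$, $\cos2Bx$ and $\sin2Bx$. It solves a fixed linear differential equation, so it either vanishes identically or has a bounded number of zeros there. The change of argument is again $O(1)$. The denominator is independent of $E$, and we obtain
\begin{equation}
W_\sigma=-\frac{B}{\pi A}\ln|P|+O(1).
\end{equation}
By Eq.~\eqref{PQ}, we can fix a nonreal $E$ for which all these winding numbers are nonzero and have the same sign. The zeros of $D$ are countable, so there are admissible heights $\sigma_-<0<\sigma_+$.

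\emph{Return to finite $\beta$.} Let $\sigma$ be either height, and put $y=\gamma+\sigma/\beta$. We claim that, for large $\beta$ in our sequence,
\begin{equation}
\|\psi\|_\infty\le C'\|(E-H_{\theta+iy})\psi\|_\infty\label{inv}
\end{equation}
for all bounded $\psi$, with $C'$ independent of $\beta$ and $\theta$.

If not, there are sequences with $\|\psi\|_\infty=1$ and $\|(E-H_{\theta+iy})\psi\|_\infty\to0$. After a translation, $|\psi_0|\ge1/2$. The potentials are uniformly bounded. Along a subsequence, $\psi$ converges pointwise, $\theta\to\theta_\infty$, and $\beta(\theta-\theta_\infty)\to x\in[-\infty,\infty]$. The limit of $\psi$ is a nonzero bounded solution for a limiting chain.

If the orbit of $\theta_\infty$ misses $\pm\theta_\gamma$, or if $x$ is infinite, this chain is Hermitian. That is impossible, because its resolvent at nonreal $E$ has an exponentially decaying kernel. Otherwise, Eq.~\eqref{wall} shows that the chain is a translate of $H(x+i\sigma)$ or of one of its summands. Then $\psi=\mathcal G(H(x+i\sigma)-H_{\rm s})\psi$, which contradicts $D(x+i\sigma)\ne0$. This proves Eq.~\eqref{inv}.

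It follows that $E$ is outside the spectrum on the line $y$, and that the resolvent columns are uniformly bounded. Bounded solutions of the limiting inhomogeneous equation are unique. Therefore $G(\pm\theta_\gamma+x/\beta)$ converges to the $aa$ or $bb$ element of $[E-H(x+i\sigma)]^{-1}$, respectively. Equation~\eqref{pot} gives $|V'|/\beta\le C/(1+x^2)$ on each half of the circle. By Eq.~\eqref{der} and dominated convergence,
\begin{equation}
\partial_yL(E,y)=-\mathrm{Re}\langle iV'G\rangle\ \longrightarrow\
\mathrm{Re}\,\frac{i}{2\pi}\int_{-\infty}^{\infty}\frac{D'(x+i\sigma)}{D(x+i\sigma)}\,dx=-W_\sigma.
\end{equation}
For large $\beta$, the slopes at $\gamma+\sigma_-/\beta$ and $\gamma+\sigma_+/\beta$ are thus nonzero and have the same sign. No pole lies between these lines, so by convexity the same holds for both slopes at $\gamma$. Section~\ref{sec:crit} gives $F>0$. This contradiction proves Eq.~\eqref{C}.

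\section{Conclusions}

We proved that the cascade proposed in Ref.~\cite{Xue} consists, at weak coupling, of true transitions of the infinite chain. The period $\Delta\beta$ fixes the positions of the localized windows, while their widths grow as $\sqrt{\lambda\beta_n}$. At least of order $1/\lambda$ transitions occur, and at every coupling complete delocalization ceases beyond a finite $\beta_*$. The defects in Eq.~\eqref{wall} still recur with period $\Delta\beta$. Oscillations of a participation ratio may therefore continue beyond $\beta_*$, but they cannot signal a return to complete delocalization.

The results have three limits. Localization is characterized by the Lyapunov exponent, and $F>0$ allows localized and extended states to coexist. The constants have not been evaluated, so we do not decide whether the individual stripes computed at $\lambda=1$ in Ref.~\cite{Xue} are completely delocalized. Finally, we have shown $c/\lambda\le\beta_*<\infty$ at weak coupling, and a quantitative upper bound on $\beta_*$ remains open.

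\end{document}
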